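\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{hypothesis}{Hypothesis}

\def\R{\mathbb R} \def\Z{\mathbb Z} \def\T{\mathbb T} \def\E{\mathbb E} \def\PP{\mathbb P}
\def\CP{\mathcal P} \def\CB{\mathcal B} \def\CE{\mathcal E} \def\CG{\mathcal G}

\begin{document}

\title[Induced characters and real zeros of $L$-series]
{Induced characters, positive character sums,\\ and real zeros of $L$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}

Since a title mentioning real zeros of $L$-series may raise false hopes, we begin with what is not claimed: we do not exclude such a zero for any new character. Our subject is an old hypothesis of Chowla and his collaborators on the signs of character sums, which was put forward as a sufficient condition for the absence of positive real zeros. We prove that it is also necessary, character by character. The hypothesis is thus equivalent to the conjecture that it was designed to imply, and it becomes a theorem wherever that conjecture is known.

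For a real non-principal Dirichlet character $\chi$, define iterated sums by
$$S_0(n,\chi)=\chi(n),\qquad S_m(n,\chi)=\sum_{j=1}^nS_{m-1}(j,\chi)\qquad(m,n\ge1).$$
Chowla \cite{Ch} observed that $L(s,\chi)>0$ for all $s>0$ if, for some $m$, the numbers $S_m(n,\chi)$ are all non-negative. Heilbronn \cite{He} showed that no such $m$ need exist, and by a theorem of Baker and Montgomery \cite{BM} there is none for almost all primitive real characters. (See \cite{KLM} for quantitative results and \cite{Lo} for numerical data.)

One may, however, replace $\chi$ by a character that it induces, since this does not change the positive zeros. For example, the Legendre symbol modulo $19$ has $S_1(3,\chi)=-1$. If the even integers are deleted, the partial sums at $n=1,3,\dots,17$ become
$$1,\ 0,\ 1,\ 2,\ 3,\ 4,\ 3,\ 2,\ 3,$$
and by symmetry they are never negative. Devices of this kind go back to the computations of Rosser \cite{Ro}, in which the conductor $163$ was particularly troublesome. The hypothesis of Chowla, DeLeon and Hartung \cite{CDH}, studied further by Chowla, Kessler and Livingston \cite{CKL}, is that for odd characters this always succeeds.

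\begin{hypothesis}
Every odd primitive real character induces a character $\chi'$ such that $S_1(n,\chi')\ge0$ for all $n$.
\end{hypothesis}

For an even character one has to allow $m\ge2$, because $S_1$ takes the value $-1$ two steps before the end of a period. As far as we know, the hypothesis has previously been confirmed only by computation for individual characters.

Put $\kappa=0$ if $\chi$ is odd and $\kappa=1$ if $\chi$ is even. Call a prime $p$ \emph{inert} if $\chi(p)=-1$. Let $\chi_y$ be the character induced by $\chi$ when its modulus is multiplied by all inert primes $p\le y$. Our main result is the following.

\begin{theorem}\label{main}
For a primitive real character $\chi$ of conductor $q>1$, the following statements are equivalent.
\begin{itemize}
\item[(a)] $L(s,\chi)\ne0$ for all real $s>0$.
\item[(b)] For some $m\ge1$ and some character $\chi'$ induced by $\chi$, we have $S_m(n,\chi')\ge0$ for all $n$.
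\item[(c)] For every sufficiently large $y$, we have $S_{1+\kappa}(n,\chi_y)\ge0$ for all $n$.
\end{itemize}
\end{theorem}

The order $1+\kappa$ in (c) is the least that parity allows. Under the Riemann hypothesis for $L(s,\chi)$, statement (a) says simply that $L(\frac12,\chi)\ne0$. Statement (a) was proved by Watkins \cite{Wa}, Chua \cite{Chu}, and Conrey and Soundararajan \cite{CS}, respectively, in the three cases below, so we obtain an unconditional consequence.

\begin{corollary}
Statement {\rm(c)} holds for every odd primitive real character of conductor at most $3\cdot10^8$, for every even one of conductor $1<q\le2\cdot10^5$, and for the characters $\bigl(\frac{-8d}{\cdot}\bigr)$ for at least one fifth of the odd squarefree integers $d>0$.
\end{corollary}

The implications (c)$\,\Rightarrow\,$(b)$\,\Rightarrow\,$(a) are classical. We deduce (a)$\,\Rightarrow\,$(c) in \S\ref{sec:zeros} from a stronger statement, Theorem \ref{limits}, which makes no assumption about zeros. The proof uses compactness and gives no explicit bound for $y$.

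Deleting inert primes amounts to adding up multiplicative dilates of one periodic function. We show that the points at which this function is evaluated can behave in only two ways. Either they follow a power law on $[1,\infty)$, and then the sum is governed by a value of the $L$-series, or they escape to infinity, and then it is governed by their distribution modulo the period. The first alternative recalls Poincar\'e's theorem \cite{Po} that a polynomial positive on $[0,\infty)$ has a multiple with positive coefficients. In the second we have to prove positivity for \emph{every} length of the sum, and the main point is to prevent the points from collapsing onto multiples of the period.

\section{Properties of the functions $F$ and $F_y$}\label{sec:F}

From now on $\chi$ is a fixed primitive real character of conductor $q>1$, implied constants may depend on $\chi$, and $y$ is large. Let $q_0$ be the product of the inert primes among $2$ and $3$, and let $\psi$ be the character modulo $k=qq_0$ induced by $\chi$. Let $\CP$ be the set of inert primes $p\ge5$, and $Q=Q_y$ the product of those up to $y$. For $x\ge0$ put
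$$F(x)=\sum_{n\le x}\psi(n)(x-n)^\kappa,\qquad F_y(x)=\sum_{n\le x}\chi_y(n)(x-n)^\kappa,$$
where $0^0=1$. Thus $S_{1+\kappa}(n,\chi_y)=F_y(n+\kappa)$.

The summatory function of a non-principal character is periodic and, apart from its values at the jumps, has parity opposite to that of the character. Hence $F$ and $F_y$ extend to right-continuous functions of periods $k$ and $kQ$ which are even away from their jumps. Both vanish on $(-1,1)$. From $L(s,\chi_y)=L(s,\psi)\prod_{p\mid Q}(1+p^{-s})$ we get
\begin{equation}\label{dil}
F_y(x)=\sum_{d\mid Q}d^\kappa F(x/d).
\end{equation}
Termwise integration and analytic continuation give, for $s>0$,
\begin{equation}\label{mellin}
\Lambda(s):=s\int_1^\infty F(t)\,\frac{dt}{t^{s+1}}=
\begin{cases}L(s,\psi)&\text{if }\kappa=0,\\ L(s-1,\psi)/(s-1)&\text{if }\kappa=1.\end{cases}
\end{equation}
For odd characters this classical formula, and the Fourier expansion \eqref{fourier} below, can be found in the paper of Lewis and Zagier \cite[\S\S3, 5]{LZ}. There the linear span of the dilates is used to give a criterion for the generalized Riemann hypothesis.

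\begin{proposition}\label{Lpos}
If $L(s,\chi)\ne0$ for all $s>0$, then $\Lambda(s)>0$ for all $s>0$.
\end{proposition}

\begin{proof}
By continuity $L(v,\chi)>0$ for $v>0$. The factor $\prod_{p\mid q_0}(1+p^{-v})$ relating it to $L(v,\psi)$ is positive for all real $v$. This settles the case $\kappa=0$. If $\kappa=1$, then $\xi(v)=(q/\pi)^{v/2}\Gamma(v/2)L(v,\chi)$ equals $\xi(1-v)$ and so is positive on $\R$. Therefore $L(v,\chi)/v=(\pi/q)^{v/2}\xi(v)/\bigl(2\Gamma(1+v/2)\bigr)$ is positive for $v>-2$.
\end{proof}

The next result is unconditional, and is the reason for treating the primes $2$ and $3$ separately. Put $G(z)=F(kz)$, a function of period $1$, and $\bar G=\int_0^1G(z)\,dz$.

\begin{proposition}\label{orbits}
We have $\bar G>0$. For every $b>1$, the means of $G(\frac ab+0)$ and of $G(\frac ab-0)$ over the reduced residues $a$ modulo $b$ are at least $\frac12\bar G$.
\end{proposition}

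\begin{proof}
By evenness the two means are equal, so in this proof we may give all functions their mean values at jumps. The function $g(z)=\sum_{n\le qz}\chi(n)(qz-n)^\kappa$ then has the standard Fourier expansion
\begin{equation}\label{fourier}
g(z)=\frac{\sqrt q}{\pi}\Bigl(\frac q{2\pi}\Bigr)^{\kappa}\sum_{n=1}^\infty\frac{\chi(n)}{n^{1+\kappa}}\,(1-\cos2\pi nz).
\end{equation}
Its mean value $\bar g$ is a positive multiple of $L(1+\kappa,\chi)>0$. With $\gamma(j)=\chi(j)j^{-\kappa}$, formula \eqref{fourier} gives $\sum_{a\bmod j}g(a/j)=\bar g\,(j-\gamma(j))$. By M\"obius inversion, the mean of $g$ over the fractions of exact denominator $b$ is $\bar g\,(1-\lambda(b))$, where $\lambda$ is multiplicative and
$$\lambda(p^i)=\frac{\gamma(p)^{i-1}(\gamma(p)-1)}{\varphi(p^i)}\qquad(i\ge1).$$

As in \eqref{dil} we have $G(z)=q_0^\kappa\sum_{j\mid q_0}j^{-\kappa}g(jz)$. Hence $\bar G>0$, and the mean in question is $\bar G\,(1-\lambda^*(b))$ with $\lambda^*$ multiplicative. For $p\nmid q_0$ we have $\lambda^*(p^i)=\lambda(p^i)$. For $p\mid q_0$ we have
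$$\lambda^*(p^i)=\frac{\lambda(p^i)+p^{-\kappa}\lambda(p^{i-1})}{1+p^{-\kappa}}
=\begin{cases}\dfrac1{1+p^\kappa}-\dfrac1{p-1}&\text{if }i=1,\\[6pt] (\gamma(p)/p)^{i-1}&\text{if }i\ge2.\end{cases}$$
If $p\nmid q_0$, then either $p\ge5$ or $0\le\gamma(p)\le1$. So in all cases $-1\le\lambda^*(2)\le0$, and $|\lambda^*(p^i)|\le\frac12$ for every prime power $p^i>2$. It follows that $\lambda^*(b)\le\frac12$ for all $b>1$.
\end{proof}

\section{The connection with the real zeros of $L(s,\chi)$}\label{sec:zeros}

In this section we reduce Theorem \ref{main} to three propositions, which are proved in \S\S\ref{sec:div}--\ref{sec:mod1}. Unless otherwise stated, $p$ now denotes a prime in $\CP$, and $d$ and $\ell$ denote divisors of $Q$. Put
$$N(x)=\sum_{d\le x}d^\kappa,\qquad Z(\beta)=\sum_{d}d^{-\beta}=\prod_{p\le y}(1+p^{-\beta}).$$
Both depend on $y$. By \eqref{dil}, the quotient $F_y(x)/N(x)$ is an average of values of $F$, and so is bounded.

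\begin{theorem}\label{limits}
Every limit point of $F_y(x)/N(x)$, as $y\to\infty$ with $y\le x\le\frac12kQ$, is either strictly positive or equal to $\Lambda(s)$ for some $s\in(0,1+\kappa]$.
\end{theorem}

\subsection{The two alternatives}
Limits and $o$-symbols below refer to a sequence of pairs $(x,y)$ with $y\to\infty$.

\begin{proposition}\label{regular}
Every such sequence with $x\ge y$ has a subsequence along which, for some $s\in[0,1+\kappa]$,
\begin{equation}\label{power}
N(x/t)/N(x)\longrightarrow t^{-s}\qquad\text{for every fixed }t>0.
\end{equation}
If $s=0$, the subsequence can be chosen so that in addition
\begin{equation}\label{extra}
\begin{cases}N(x)\ge x^\beta Z(\beta)/y\ \text{ for some $\beta=\beta(x,y)\ge0$ tending to $0$}&\text{if }\kappa=0,\\
\log(Q/x)\le y^{1/4}&\text{if }\kappa=1.\end{cases}
\end{equation}
\end{proposition}

We call a sequence \emph{flat} if it satisfies \eqref{power} with $s=0$, together with \eqref{extra}. Writing $\|\cdot\|$ for the distance to the nearest integer, put
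$$X=x/k,\qquad W(c)=\sum_{\|X/d\|\ge c}d^\kappa .$$

\begin{proposition}\label{lower}
Along a flat sequence we have, for every fixed $c>0$,
$$\liminf\frac{F_y(x)}{N(x)}\ \ge\ \frac{\bar G}2\,\liminf\frac{W(c)}{N(x)}.$$
\end{proposition}

\begin{proposition}\label{spread}
There is a constant $c>0$ such that $\liminf W(c)/N(x)>0$ along every flat sequence with $X\le Q/2$.
\end{proposition}

\subsection{Proof of the theorems}
Take a sequence realizing a limit point in Theorem \ref{limits}, and apply Proposition \ref{regular}. If $s=0$, the limit is positive by Propositions \ref{lower} and \ref{spread}. If $s>0$, then \eqref{power} says that the probability measures $N(x)^{-1}\sum_{d\le x}d^\kappa\delta_{x/d}$ on $[1,\infty)$ converge weakly to $s\,t^{-s-1}dt$. Since $F$ is bounded and continuous almost everywhere, \eqref{dil} and \eqref{mellin} show that the limit is $\Lambda(s)$. This proves Theorem \ref{limits}.

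Now assume (a) of Theorem \ref{main}. By Proposition \ref{Lpos} all the limit points are positive. Hence $F_y(x)>0$ for $y\le x\le\frac12kQ$ once $y$ is large. For $0\le x\le y$ we have $F_y(x)\ge0$, because $\chi_y(n)\in\{0,1\}$ for $n\le y$. Evenness, periodicity and right-continuity now give $F_y\ge0$ everywhere, which proves (c).

Clearly (c) implies (b). If (b) holds, then $\sum\chi'(n)v^n=(1-v)^m\sum S_m(n,\chi')v^n$ is positive for $0<v<1$. Hence
$$\Gamma(s)L(s,\chi')=\int_0^\infty\Bigl(\sum_{n\ge1}\chi'(n)e^{-nt}\Bigr)t^{s-1}\,dt>0\qquad(s>0).$$
Since $L(s,\chi')$ is $L(s,\chi)$ times a finite Euler product, (a) follows. \qed

\section{The distribution of the divisors of $Q$}\label{sec:div}

We prove Proposition \ref{regular} by two methods familiar from the theory of smooth numbers: logarithmic weights for small $x$, as in Hildebrand \cite{Hi}, and the saddle point in the central range, as in Hildebrand and Tenenbaum \cite{HT}. The only information needed about $\CP$ is the prime number theorem $\sum_{p\le v}\log p\sim v/2$. Put $U=(\log y)^{1/3}$.

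\subsection{Small divisors}
Let $D(x)$ be the number of $d\le x$.

\begin{lemma}\label{edge}
For fixed $t>0$ we have $D(x/t)\sim D(x)/t$, uniformly for $y\le x\le y^U$.
\end{lemma}

\begin{proof}
It suffices to treat $t\ge1$ in the larger range $y\le x\le y^{2U}$. Put $M(x)=\sum_{d\le x}\min(1/d,\,y/x)$. Writing $\log d$ as a sum over prime factors gives
\begin{equation}\label{cheb}
D(x)\log x=\sum_{d\le x}\Bigl(\log\frac xd+\sum_{p\le\min(y,x/d),\ p\nmid d}\log p\Bigr).
\end{equation}
We claim that for $1\le x\le y^{2U}$,
\begin{equation}\label{crude}
D(x)\log x\ll xM(x),\qquad M(x/v)\ll U\,M(x)\quad(1\le v\le\sqrt y).
\end{equation}
The first bound follows from \eqref{cheb}, since $\log x=o(y)$. For the second, a term of $M(x/v)$ with $d>x/y$ is at most the corresponding term of $M(x)$. A term with $d\le x/y$ is at most $a_d=\min(1/d,\,y^{3/2}/x)$. For each $p\in(\sqrt y,y]$ not dividing this $d$, the divisor $dp$ contributes at least $a_d/p$ to $M(x)$. A divisor up to $x$ has at most $4U$ prime factors in this interval. So the sum of these $1/p$ is $\gg1$, and each product $dp$ arises at most $4U$ times. This proves \eqref{crude}.

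Now let $\sqrt y\le x\le y^{2U}$, and drop the condition $p\nmid d$ from \eqref{cheb}. For each $d$ with $x/d\ge\log^2x$ the error is at most $\log x=o(\min(y,x/d))$. By \eqref{crude}, the total error from the remaining $d$ is at most
$$\sum_{p\le\log^2x}D(x/p^2)\log p\ \ll\ \frac{U\,xM(x)}{\log x}=o(xM(x)).$$
Without the condition, the $d$th term is $(\frac12+o(1))\min(y,x/d)$ as $x/d\to\infty$. The terms with bounded $x/d$ contribute $O(D(x))=o(xM(x))$. Therefore
$$D(x)\log x\sim\tfrac12\,xM(x).$$

It remains to show that $M(x/t)\sim M(x)$ for $x\ge y$. From the definition,
$$|M(x/t)-M(x)|\le\frac tx\,D(x)+\frac{ty}x\,D(x/y).$$
The first term is $o(M(x))$. If $x\ge y^{3/2}$, the second is $\ll M(x/y)/\log y\ll U^2M(x)/\log y=o(M(x))$, by \eqref{crude}. If $y\le x<y^{3/2}$, the second term is at most $t$, whereas
$$M(x)\ge\sum_{y^{1/2}<p\le y^{3/4}}\frac1p\ \sum_{d\le y^{1/4}}\frac1d\longrightarrow\infty.$$
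This completes the proof.
\end{proof}

\subsection{The central range}
For $\beta\in\R$ let $\PP_\beta$ give the divisor $d$ the probability $d^{-\beta}/Z(\beta)$. The events $p\mid d$, for $p\le y$, are then independent, with probabilities $\pi_p=1/(1+p^\beta)$. For $1<x<Q$ there is a unique $\beta$, the \emph{saddle point}, for which $\sum_{p\le y}\pi_p\log p=\log x$. With this choice $Y=\log(d/x)$ has mean $0$ and variance $\sigma^2=\sum_{p\le y}\pi_p(1-\pi_p)\log^2p$.

\begin{lemma}\label{llt}
Let $y^U\le x\le Q/y^U$ and let $\beta$ be the saddle point. Then $|\beta|<1$ for large $y$, and $\sigma\to\infty$. For fixed $h>0$ we have, uniformly in $v\in\R$,
$$\PP_\beta(v<Y\le v+h)=\frac h{\sigma\sqrt{2\pi}}\Bigl(e^{-v^2/2\sigma^2}+o(1)\Bigr).$$
\end{lemma}

\begin{proof}
By the symmetry $d\mapsto Q/d$ we may assume $\beta\ge0$, so that $\pi_p(1-\pi_p)\asymp\pi_p\asymp p^{-\beta}$. Put $u=\log x/\log y\ge U$. Since $\sum_{p\le y}(\log p)/p\ll\log y$, the saddle point equation forces $(1-\beta)\log y\to\infty$. Thus $H=1/(1-\beta)$ satisfies $1\le H=o(\log y)$.

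Let $I=[\log y-H,\ \log y]$. For $\log p\in I$ we have $p^{-\beta}\asymp y^{1/H}/p$. Using these primes for the lower bounds and partial summation for the upper bounds, we get
$$u\log y\asymp Hy^{1/H},\qquad\sigma^2\asymp u\log^2y.$$
As $\log y\le u^3$, it follows that $H\gg\log y/\log u$ and $\sigma\ll u^4$.

The characteristic function $\phi$ of $Y$ satisfies $|\phi(\tau)|\le e^{-V(\tau)}$, where
$$V(\tau)=\sum_{p\le y}\pi_p(1-\pi_p)\bigl(1-\cos(\tau\log p)\bigr).$$
For $|\tau|\le1/\log y$ we have $V(\tau)\gg\sigma^2\tau^2$. Let $1/\log y\le|\tau|\le T$ with $T$ fixed, and cut $I$ into equal pieces of length $\delta\asymp\min(H,1/|\tau|)$ with $\delta|\tau|\le1$. Throughout either the first or the last quarter of each piece we have $1-\cos(\tau\log p)\gg\tau^2\delta^2$. Since $\delta$ is bounded below, the prime number theorem shows that this quarter contributes $\gg u\delta/H$ to $\sum\pi_p(1-\pi_p)$. Hence
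$$V(\tau)\gg u\min(1,\tau^2H^2)\gg u/\log^2u .$$

The independent summands of $Y$ are bounded by $\log y=o(\sigma)$, so $\phi(\tau/\sigma)\to e^{-\tau^2/2}$ by the central limit theorem. Together with the two bounds for $V$, this gives
$$\int_{|\tau|\le T\sigma}\bigl|\phi(\tau/\sigma)-e^{-\tau^2/2}\bigr|\,d\tau\longrightarrow0 .$$
Let $f$ be continuous and integrable, with compactly supported Fourier transform. Fourier inversion now gives $\sigma\sqrt{2\pi}\,\E f(Y-v)=e^{-v^2/2\sigma^2}\int f+o(1)$ uniformly in $v$. The lemma follows on taking for $f$ the Beurling--Selberg majorants and minorants of $(0,h]$.
\end{proof}

\subsection{Proof of Proposition \ref{regular}}
After passing to a subsequence we are in one of four cases.

\smallskip
\emph{Case 1: $x\le y^U$.} By Lemma \ref{edge}, $N(x/t)\sim x^\kappa D(x)\,t^{-1-\kappa}/(1+\kappa)$. So \eqref{power} holds with $s=1+\kappa$.

\smallskip
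\emph{Case 2: $\kappa=0$ and $x\ge\sqrt Q$.} Here $N(x)\ge\frac12Z(0)$. Lemma \ref{llt} at the point $\sqrt Q$, where $\beta=0$, gives $N(x/t)-N(x)=o(Z(0))$. So $s=0$, and \eqref{extra} holds with $\beta=0$.

\smallskip
\emph{Case 3: $\kappa=1$ and $x\ge Q/y^U$.} Put $R(w)=\sum_{\ell\ge w}1/\ell$ and $w=Q/x$, so that $N(x/t)=Q\,R(wt)$. If $w\ge y$, Lemma \ref{edge} gives
$$R(w)-R(wt)=(\log t+o(1))\,D(w)/w$$
for each $t>0$. Taking $t$ large shows that $D(w)/w=o(R(w))$, and hence $R(wt)\sim R(w)$.

If $w<y$, then $R(w)-R(wt)=O_t(1)$. Considering the divisors with exactly eight prime factors in $(\sqrt y,y]$, we see that
\begin{equation}\label{Rbig}
R(y^4)\gg Z(1)\longrightarrow\infty,
\end{equation}
so again $R(wt)\sim R(w)$. Thus $s=0$, and \eqref{extra} is clear.

\smallskip
\emph{Case 4: $y^U\le x\le Q/y^U$, and $x\le\sqrt Q$ if $\kappa=0$.} Let $\beta$ be the saddle point. Then $\alpha=\beta+\kappa$ lies in $[0,1+\kappa]$, and we may assume that $\alpha\to s$. We have
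$$N(x/t)=\frac{x^\alpha Z(\beta)}\sigma\,J(t),\qquad J(t)=\sigma\,\E\bigl(e^{\alpha Y}\mathbf 1_{Y\le-\log t}\bigr).$$
If $s>0$, Lemma \ref{llt} gives $J(t)\to t^{-s}/(s\sqrt{2\pi})$. If $s=0$, it gives $J(1)\to\infty$ and $J(t)-J(1)=O_t(1)$. Either way \eqref{power} holds.

Finally, suppose $s=0$. For $\kappa=0$, \eqref{extra} follows from $J(1)\ge1$ and $\sigma\le y$. For $\kappa=1$ it follows from
$$\log(Q/x)=\sum_{p\le y}(1-\pi_p)\log p\le y^\alpha\sum_{p\le y}\frac{\log p}p=y^{o(1)}.$$
This proves the proposition. \qed

\section{The quotients $X/d$ modulo one}\label{sec:mod1}

In \S\ref{sec:inv} we show that a limiting distribution of the points $X/d$ along a flat sequence is invariant under multiplication by a random inert prime. The argument is of the Tur\'an--Kubilius type, as in K\'atai \cite{Ka}, combined with a uniform bound for random sums in the manner of Salem and Zygmund \cite{SZ}. (Similar measures on the circle occur in the work of Laca and Schulz \cite{LS} on equilibrium states.) The remaining subsections show that the limiting distribution is not concentrated at $0$.

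\subsection{Proof of Proposition \ref{lower}}\label{sec:inv}
Because $G$ may jump at rational points, we work on the space $\T^*$ obtained from $\R/\Z$ by splitting each rational point $\alpha$ into $\alpha^-<\alpha^+$. With the order topology it is compact and metrizable. We identify a rational number $\alpha$ with $\alpha^+$, and put $n\alpha^\pm=(n\alpha)^\pm$ for $n\ge1$. Right-continuous step functions with rational jumps extend continuously to $\T^*$ by their one-sided limits, and are dense in $C(\T^*)$. The function $G$ also extends continuously.

Pass to a subsequence which realizes the lower limit of $F_y(x)/N(x)$ and along which
$$\frac1{N(x)}\sum_{d\le x}d^\kappa\,\delta_{X/d}\longrightarrow\mu$$
weakly on $\T^*$. That lower limit is then $\int G\,d\mu$. The divisors counted by $W(c)$ satisfy $d\le X/c$, and by flatness those with $d>x$ have weight $o(N(x))$. Hence it suffices to prove that
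\begin{equation}\label{goal}
\int G\,d\mu\ \ge\ \tfrac12\,\bar G\;\mu\bigl(\T^*\smallsetminus\{0^+,0^-\}\bigr).
\end{equation}

Fix a step function $f$ as above with $|f|\le1$, and a large number $P$. Let $\E$ denote the average over $\ell\mid Q_P$ with weights $\ell^{-\kappa}$. The variables $\epsilon_p=\mathbf 1_{p\mid\ell}$ are independent, with means $r_p=1/(1+p^\kappa)$. Put
$$K=\sum_{p\le P}r_p,\qquad A_Pf(\theta)=\frac1K\sum_{p\le P}r_pf(p\theta).$$
We have
$$\E\bigl(\epsilon_pf(\ell\theta)\bigr)=p^{-\kappa}\,\E\bigl((1-\epsilon_p)f(p\ell\theta)\bigr),\qquad p^{-\kappa}(1-r_p)=r_p.$$
Summing over $p$, we obtain for every $\theta$
$$K\,\bigl|\E\,(f-A_Pf)(\ell\theta)\bigr|\ \le\ \E\sup_\eta\Bigl|\sum_{p\le P}(\epsilon_p-r_p)\bigl(f(\eta)+p^{-\kappa}f(p\eta)\bigr)\Bigr|.$$
If $\kappa=1$, the right side is at most $\sqrt K+O(1)$. If $\kappa=0$, the vector $(f(\eta)+f(p\eta))_{p\le P}$ takes only $O_f(P^2)$ values as $\eta$ varies. By Hoeffding's inequality the right side is then $O_f(\sqrt{K\log P})$, and here $K\asymp P/\log P$. In both cases
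$$\Delta_P:=\sup_\theta\bigl|\E\,(f-A_Pf)(\ell\theta)\bigr|\longrightarrow0\qquad(P\to\infty).$$

For fixed $P$ write $d=(Q_P/\ell)\,d'$, with $\ell\mid Q_P$ and $d'\mid Q/Q_P$. Replacing the condition $d\le x$ by $d'\le x$ adds a weight of at most $N(Q_Px)-N(x)=o(N(x))$. For each $d'$, the resulting sum over $\ell$ is a positive multiple of the average $\E$, taken at $\theta=X/(Q_Pd')$. Consequently
$$\Bigl|\int(f-A_Pf)\,d\mu\Bigr|\le\Delta_P.$$

As $P\to\infty$, the function $A_Pf$ converges pointwise to a limit $Af$. If $\theta$ is irrational, then $Af(\theta)=\int_0^1f$. This follows by partial summation from Vinogradov's theorem that $p\theta$ is equidistributed modulo $1$ as $p$ runs over the primes in a reduced residue class. If $\theta=(a/b)^\pm$ in lowest terms, then $Af(\theta)$ is the mean of $f(r\theta)$ over the $r\in(\Z/bq\Z)^\times$ with $\chi(r)=-1$.

By bounded convergence $\int f\,d\mu=\int Af\,d\mu$. The description just given defines $A$ as a Markov kernel, so this identity extends to all bounded Borel functions. In particular,
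$$\int G\,d\mu=\int\tfrac12\,(AG+A^2G)\,d\mu .$$
At irrational points the integrand equals $\bar G$. At $(a/b)^\pm$, the operator $A^2$ averages over the classes with $\chi(r)=1$. So there the integrand is the mean of the corresponding one-sided limits of $G$ over all fractions of exact denominator $b$. This is $0$ for $b=1$, and at least $\frac12\bar G$ for $b>1$ by Proposition \ref{orbits}. This proves \eqref{goal}. \qed

\subsection{Two lemmas}
The first lemma keeps half of the weight slightly away from the integers. The second will move a positive proportion of that weight to a fixed distance.

\begin{lemma}\label{inj}
If $0<X\le Q/2$, then $W(1/2y)\ge\frac12N(2yX)$.
\end{lemma}

\begin{proof}
Suppose that $d\le2yX$ and $\|X/d\|<1/2y$. The integer $n$ nearest to $X/d$ is then positive, and $nd<X+d/2y<Q$. Since $Q$ is squarefree, we can choose a prime $p\mid Q$ with $p\nmid nd$. Then $dp\mid Q$ and
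$$\Bigl|\frac X{dp}-\frac np\Bigr|<\frac1{2yp},\qquad\text{so that}\qquad\Bigl\|\frac X{dp}\Bigr\|\ge\frac1{2p}\ge\frac1{2y}.$$
The map $d\mapsto dp$ is injective. Indeed, if $dp=d'p'$ with $p\ne p'$, then
$$\Bigl|\frac np-\frac{n'}{p'}\Bigr|<\frac{p+p'}{2y\,pp'}\le\frac1{pp'},$$
which gives $np'=n'p$, contrary to $p\nmid n$. As $(dp)^\kappa\ge d^\kappa$, the total weight of the divisors under consideration is at most $W(1/2y)$. The lemma follows.
\end{proof}

\begin{lemma}\label{primes}
Let $\CB_P=\CP\cap(P/2,P]$. There is a constant $c_0\in(0,\frac12)$ such that, for all large $P$ and all real $\theta$, at least $c_0|\CB_P|$ of the primes $p\in\CB_P$ satisfy
$$\|p\theta\|\ge c_0\min(1,P\|\theta\|).$$
\end{lemma}

\begin{proof}
If $P\|\theta\|\le\frac12$, every $p\in\CB_P$ has $\|p\theta\|\ge\frac12P\|\theta\|$. So if the lemma were false, there would be a sequence with $P\to\infty$ and $P\|\theta\|>\frac12$ along which the mean of $e^{2\pi ip\theta}$ over $\CB_P$ tends to $1$.

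We use a standard consequence of Vinogradov's minor arc estimate and the major arc approximation \cite[Chs.~25--26]{Da}: if the sum of $e^{2\pi ip\theta'}$ over \emph{all} primes in $(P/2,P]$ is $\gg P/\log P$ in absolute value, then $\theta'$ is within $O(1/P)$ of a rational number with bounded denominator. Detecting the condition $\chi(p)=-1$ by additive characters, we can apply this to one of the numbers $\theta'=\theta+j/q$. Hence, along a subsequence, $\theta\equiv a/b+\rho/P\pmod1$ with a fixed reduced fraction $a/b$ and $\rho\to\rho_0$.

By the prime number theorem for progressions, the mean then tends to $2\int_{1/2}^1e^{2\pi i\rho_0v}\,dv$ times an average of numbers $e^{2\pi ira/b}$ with $(r,b)=1$. This equals $1$ only if $\rho_0=0$ and $b=1$. But then $P\|\theta\|\to0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{spread} for odd characters}
Take $c=c_0/2$ and $\beta$ as in \eqref{extra}, and put $B=|\CB_y|$. For $\|\theta\|\ge1/2y$ the set
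$$\CB(\theta)=\{p\in\CB_y:\ \|p\theta\|\ge c\}$$
has at least $c_0B$ elements, by Lemma \ref{primes}. As $\theta$ varies there are only $O(y^2)$ different sets $\CB(\theta)$.

Call $d$ \emph{typical} if it has at least $\frac14c_0By^{-\beta}$ prime factors in each of these sets, and at most $\min(\frac34B,\,3By^{-\beta})$ prime factors in $\CB_y$. For $p\in\CB_y$ we have $\frac12y^{-\beta}\le\pi_p\le\min(\frac12,2y^{-\beta})$. Also $By^{-\beta}\ge y^{2/3}$ for large $y$, because $\beta\to0$. By Chernoff's bounds, the atypical divisors therefore have $\PP_\beta$-probability $O(e^{-\sqrt y})$. By \eqref{extra}, the number of them up to $2yX$ is
$$\ll(2yX)^\beta Z(\beta)\,e^{-\sqrt y}\ll y^2e^{-\sqrt y}N(x)=o(N(x)).$$

Count the pairs $(d,p)$ with $d\le2yX$, $p\in\CB_y$ and $p\mid d$. There are at most $3By^{-\beta}N(2yX)+o(BN(x))$ of them. On the other hand, every typical $d'\le X$ gives at least $B/4$ pairs $(d'p,p)$, and $N(X)\sim N(x)$. Hence
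$$N(2yX)\gg y^\beta N(x).$$

By Lemma \ref{inj} there are thus $\gg y^\beta N(x)$ typical divisors with $\|X/d\|\ge1/2y$. Each has $\gg By^{-\beta}$ prime factors $p$ in $\CB(X/d)$, and for these primes $d/p$ is counted by $W(c)$. A given divisor arises as $d/p$ at most $B$ times. Therefore $W(c)\gg N(x)$. \qed

\subsection{Proof of Proposition \ref{spread} for even characters}
We pass to the complementary divisors $\ell=Q/d$. Put $w=Q/X$, so that $X/d=\ell/w$, and let
$$\CG=\{\ell:\ \|\ell/w\|\ge c_0\}.$$
With $R$ as in \S\ref{sec:div}, flatness gives $Q\,R(wt)\sim N(x)$ for each fixed $t>0$, and $\log w\ll y^{1/4}$. It is enough to show that $\sum_{\ell\in\CG}1/\ell\gg R(w)$.

\smallskip
\emph{Case 1: $w<y^4$.} By Lemma \ref{inj} and \eqref{Rbig}, the divisors with $\|\ell/w\|\ge1/2y$ have reciprocal sum $\gg Z(1)$. Since $\sum_\ell(\log\ell)/\ell\ll Z(1)\log y$, this remains true if we also require $\ell\le y^C$, with $C$ a large constant.

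Apply Lemma \ref{primes} to the dyadic intervals in $(y^{2/3},y]$. For any $\theta$, the primes in this range with $\|p\theta\|\ge c_0\min(1,y^{2/3}\|\theta\|)$ have reciprocal sum $\gg1$, even after a bounded number of them are removed. Use this first with $\theta=\ell/w$ and then with $\theta=\ell p_1/w$. We obtain pairs $(p_1,p_2)$, with $\sum1/(p_1p_2)\gg1$, such that
$$\ell p_1p_2\mid Q,\qquad\|\ell p_1/w\|\ge\tfrac12c_0\,y^{-1/3},\qquad\|\ell p_1p_2/w\|\ge c_0 .$$
Each product $\ell p_1p_2\le y^{C+2}$ arises a bounded number of times. Hence $\sum_{\ell\in\CG}1/\ell\gg Z(1)\ge R(w)$.

\smallskip
\emph{Case 2: $w\ge y^4$.} For any set $\CE$ of divisors of $Q$ not containing $1$ we have
\begin{equation}\label{parent}
\sum_{\ell\in\CE}\frac1\ell=\sum_\ell\frac1\ell\sum_{p\nmid\ell,\ \ell p\in\CE}\frac{\log p}{p\,\log(\ell p)}.
\end{equation}
First take $\CE=\{\ell\ge2w\}$, so that the left side is $(1+o(1))R(w)$. On the right, the terms with $\ell\ge w/2$ contribute at most
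$$\frac{R(w/2)}{\log w}\sum_{p\le y}\frac{\log p}p\le\bigl(\tfrac18+o(1)\bigr)R(w).$$
In the other terms $2w/\ell\le p\le y$. Therefore
\begin{equation}\label{Rupper}
R(w)\ll\frac1{\log w}\sum_{2w/y\le\ell<w/2}\frac{\log(y\ell/w)}\ell .
\end{equation}

Now take $\CE=\CG$ in \eqref{parent}, and keep on the right only the $\ell$ occurring in \eqref{Rupper}. For these, $\theta=\ell/w$ satisfies $\|\theta\|=\theta\ge2/y$. There are $\gg\log(y\theta)$ values $P=y,\,y/2,\,y/4,\dots$ with $P\ge\max(1/\theta,\sqrt y)$. For each of them, Lemma \ref{primes} shows that the primes $p\in\CB_P$ with $\|p\theta\|\ge c_0$ contribute $\gg1$ to $\sum(\log p)/p$. Those among these primes that divide $\ell$ contribute altogether at most $2(\log w)/\sqrt y=o(1)$.

Since $\log(\ell p)\le2\log w$, the inner sum in \eqref{parent} is $\gg\log(y\ell/w)/\log w$. Comparison with \eqref{Rupper} gives $\sum_{\ell\in\CG}1/\ell\gg R(w)$. This completes the proof of Proposition \ref{spread}, and with it the proofs of Theorems \ref{main} and \ref{limits}. \qed

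\end{document}
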